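\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cyc}{cyc}

\title{Asymptotics and unimodality of the genus distribution of graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genus distribution of a graph counts its orientable $2$-cell embeddings by genus, or equivalently by number of faces. It need not be log-concave, but it is conjectured to be unimodal. We prove this conjecture for every connected loopless graph whose minimum degree exceeds an absolute constant.

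We also show that, as the minimum degree grows, the number of faces of a random embedding satisfies a local limit theorem, with variance comparable to its mean. Neither result assumes anything about density or expansion. As a tool, we prove that in every connected graph the number of faces has Poisson-order concentration, with constants that do not depend on the graph.
\end{abstract}

\section{Introduction}

\subsection{Background}

An orientable $2$-cell embedding of a connected graph is specified by a cyclic order of the half-edges at each vertex. The numbers of embeddings of genus $0,1,2,\dots$ form the \emph{genus distribution} of the graph. Exact formulas exist only for special families, so much of the subject concerns the shape of this sequence.

Gross, Robbins and Tucker \cite{GRT} conjectured in 1989 that it is always log-concave. Mohar \cite{Mohar} disproved this, and Chen and Yang \cite{CYzeros} have since found further counterexamples. The weaker conjecture that every genus distribution is unimodal \cite[Conjecture 10]{Mohar} is open. It has been verified for particular families, such as bouquets, dipoles, ladders and wheels; see \cite{CYwheels} and its references. Asymptotic normality is likewise known for explicit families and for families built by repeating a fixed piece \cite{ZPC,CFGZ,CYwheels}.

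For graphs without such structure, the main approach has been to take an embedding at random. The average number of faces is at most linear in the order of a simple graph \cite{CLM}, and is logarithmic for the complete graph \cite{CLHMMS}. One can also vary the rotation at a single vertex. Gross, Mansour, Tucker and Wang \cite{GMTW} proposed this as a route to log-concavity, and F\'eray \cite{Feray} observed that the resulting polynomials are real-rooted by a theorem of Stanley \cite{Stanley}. Campion Loth \cite{CL} proved that the local face distribution at a vertex of large degree is close to uniform, up to parity, when there are few faces. He deduced the limiting law of the number of faces through one vertex of $K_n$, up to the weights of the two parities.

Here we pass from one vertex to the whole graph. We determine the limiting shape of the genus distribution, and prove its unimodality, for all graphs of large minimum degree.

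\subsection{Random embeddings of graphs}

Graphs are finite and connected and may have parallel edges. Outside Section~\ref{sec:conc} they have no loops. We write $\delta$ for the minimum degree. Half-edges are called \emph{darts}, and $\bar x$ is the other dart of the edge containing $x$. A face that enters $v$ along $x$ leaves along $\pi_v(x)$, where $\pi_v$ is the rotation at $v$. The pair $(x,\pi_v(x))$ is a \emph{corner}.

In a \emph{random embedding} the rotations are independent and uniform. Let $F$ be the number of faces, and put
$$\mu=\E F,\qquad \tau^2=\operatorname{Var}F,\qquad p(f)=\P[F=f].$$
By Euler's formula the parity of $F$ is fixed. Integers of this parity are \emph{levels}. Up to scaling and reversal, the genus distribution is the sequence $p(f)$ over the levels.

For a set $W$ of vertices, a \emph{$W$-strand} is the part of a face between two consecutive visits to $W$. It runs from the dart by which it leaves $W$ to the dart by which it next enters $W$. It is \emph{reflecting} if these darts are equal, and \emph{proper} otherwise. A $\{v\}$-strand is a \emph{return} at $v$. The returns define a permutation $\sigma_v$ of the darts at $v$ that does not depend on $\pi_v$, and the faces through $v$ are the cycles of $\pi_v\sigma_v$.

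Exchanging two consecutive intervals of a rotation, for example by moving one dart, alters three corners. If these lay in three different faces, those faces merge. In all cases $F$ changes by $0$ or $\pm2$.

We often expose a rotation gradually. The known corners join the darts into \emph{blocks}, whose cyclic order is still uniform. Suppose that the strands leaving the blocks are known, and that exactly $j$ of them, the \emph{exits}, lead away from the vertex without coming back. Follow a face that arrives from outside. At each step all unused exits but at most one are allowed, and the allowed ones are equally likely. Hence
\begin{equation}\label{eq:exit}
\P[\text{$g$ given entrances lead to $g$ given exits, in order}]\le \prod_{i=1}^{g}\frac1{\max(1,j-i)}\le (C/j)^g .
\end{equation}
Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$.

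\subsection{Main Results}

Our first theorem holds for all graphs.

\begin{theorem}\label{thm:conc}
For every connected graph and every $x\ge0$,
$$\P[|F-\mu|\ge x]\le C\exp\left(-\frac{cx^2}{\mu+x}\right).$$
In particular, $\tau^2\le C\mu$.
\end{theorem}

When the degrees are large, this variance bound is sharp and the limit is Gaussian.

\begin{theorem}\label{thm:llt}
Consider connected loopless graphs with $\delta\to\infty$. Then $\mu\to\infty$, $c\mu\le\tau^2\le C\mu$, and, uniformly over the levels,
$$\tau\, p(f)=\sqrt{2/\pi}\;e^{-(f-\mu)^2/2\tau^2}+o(1).$$
For each fixed $A$, once $\delta$ is large enough, $p(f)^2>p(f-2)p(f+2)$ at all levels with $|f-\mu|\le A\tau$.
\end{theorem}

Our main result also controls the tails, however small their terms are.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta_0$ such that every connected loopless graph of minimum degree at least $\delta_0$ has a unimodal genus distribution.
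\end{theorem}

The proof plays two estimates against each other. Section~\ref{sec:conc} shows that the tails of $F$ decay at a definite rate. We then write $p$, up to a small error, as a mixture of real-rooted distributions of large variance. In such a mixture, a single step in the wrong direction forces a long plateau, which the tail estimate forbids. Far in the tails the rotation at one vertex supplies enough variance (Section~\ref{sec:local}). Nearer the mean we need variance comparable to $\mu$, and we obtain it from Euler tours in Sections~\ref{sec:reduce} and~\ref{sec:smooth}. Section~\ref{sec:final} treats the centre and completes the proofs.

\section{Concentration of the number of faces}\label{sec:conc}

We encode the embedding by independent fair signs $\varepsilon_1,\varepsilon_2,\dots$. At each vertex put the darts in slots around a circle. Apply a long fixed sequence of transpositions of slots, each performed or skipped according to its own sign. If the sequence runs through all pairs of slots many times, the embedding converges in law to a uniform one. No constant below depends on the length of the sequence, so we may work in this model and pass to the limit.

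To find the successor of a dart, follow it forwards through the transpositions, move one slot, and follow that slot backwards. In this section a face $\Gamma$ includes the record of the signs read while tracing it, and $I(\Gamma)$ is the set of their indices. So $\Gamma$ occurs exactly when the signs in $I(\Gamma)$ take prescribed values. For a set $\mathcal S$ of faces, let $n_i(\mathcal S)$ be the number of them that read $\varepsilon_i$. Write $n_i$ when $\mathcal S$ consists of all the faces. Then $1\le n_i\le4$, and $F-n_i$ does not depend on $\varepsilon_i$.

A \emph{field} is a sequence $\xi_i=w_i\varepsilon_i$ in which $w_i$ depends only on $\varepsilon_1,\dots,\varepsilon_{i-1}$. Put
$$V=\sum_i\xi_i^2,\qquad S(\mathcal S)=\sum_{i:\,n_i(\mathcal S)=0}\xi_i,\qquad \Lambda(t)=\log\E(1+t)^F .$$
Summing fluctuations over faces in this way is in the spirit of the argument of Aizenman, Kesten and Newman \cite{AKN} for percolation clusters.

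\begin{lemma}\label{lem:basic}
\textup{(a)} For $t>0$ and real $\lambda$, with $\mathcal S$ ranging over the sets of faces of the embedding,
$$\E\sum_{\mathcal S}t^{|\mathcal S|}e^{\lambda S(\mathcal S)-\lambda^2V/2}\le e^{\Lambda(t)}.$$
\textup{(b)} For any set $\mathcal R$ of faces and any $\psi:\{0,\dots,4\}\to[-1,1]$,
$$\Big|\sum_i\xi_i\psi(n_i(\mathcal R))\Big|\lesssim\max_{\mathcal S\subseteq\mathcal R}|S(\mathcal S)|.$$
\end{lemma}

\begin{proof}
Conditional on the occurrence of $\mathcal S$, the signs that it does not read are still independent and fair. So the exponential has conditional mean at most $1$. Also $\sum_{\mathcal S}t^{|\mathcal S|}\P[\mathcal S\text{ occurs}]=\E(1+t)^F$. This proves (a).

For (b), put each member of $\mathcal R$ in $\mathcal S$ independently with probability $1-y$. The mean of $S(\mathcal S)$ is then $\sum_i\xi_iy^{n_i(\mathcal R)}$. The functions $n\mapsto y^n$, for five fixed values of $y\in[0,1]$, span all functions on $\{0,\dots,4\}$.
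\end{proof}

Let $T(f)=\P[F\ge f]$ and $D(f)=-\log T(f)$.

\begin{lemma}\label{lem:tail}
If $f$ is a level with $0<T(f)\le1/2$, and $0<t\le1/2$, then for every integer $s\ge1$,
$$s\,T(f+2s)\lesssim T(f)\sqrt{1+\frac{\Lambda(t)+(f+2s)\log(1/t)}{D(f)}} .$$
The same holds for $T(f)=\P[F\le f]$, with $T(f-2s)$ on the left.
\end{lemma}

\begin{proof}
Let $Q$ be the law conditioned on $F\ge f$, and write $D=D(f)$. Take $w_i=\E_Q[\varepsilon_i\mid\varepsilon_1,\dots,\varepsilon_{i-1}]$, or $0$ where this is undefined. When $F\ge f$ we have $\prod_i(1+\xi_i)=e^D$, so $\sum_i\xi_i\ge D$. The chain rule for relative entropy and Pinsker's inequality give $\E_QV\le2D$.

Let $g\ge f$ be a level, and pair up the configurations that differ only in $\varepsilon_i$. A pair contributes to $\E[\xi_i\one_{F\ge g}]$ only if one member has $g$ faces and the other has $g-2$. The first member then has $n_i\ge3$. Any other configuration with $F=g$ and $n_i\ge3$ has a partner with the same $F$ and $n_i$, and the two cancel. Therefore
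$$D\,T(g)\le\E\Big[\one_{F\ge g}\sum_i\xi_i\Big]=\E\Big[\one_{F=g}\sum_i\xi_i\one_{n_i\ge3}\Big].$$
Let $Y=\max_{\mathcal S}|S(\mathcal S)|$ when $f\le F<f+2s$, and $Y=0$ otherwise. Summing over the $s$ levels in this range and using Lemma~\ref{lem:basic}(b) gives $sD\,T(f+2s)\lesssim T(f)\,\E_QY$.

Put $M=\Lambda(t)+(f+2s)\log(1/t)$. By Lemma~\ref{lem:basic}(a), $\E\, e^{\lambda Y-\lambda^2V/2}\le2e^M$. Jensen's inequality under $Q$ now gives
$$\lambda\,\E_QY\le\lambda^2D+D+M+\log2 .$$
Take $\lambda=\sqrt{1+M/D}$. For the lower tail, replace $n_i\ge3$ by $n_i\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Let $t\le1/2$ be maximal with $\Lambda(t)\le3\mu$, and put $L=\log(1/t)$. Start at the first level $f_0\ge2\mu$, and repeatedly use Lemma~\ref{lem:tail} to halve the tail. We obtain levels $f_j$ with $T(f_j)\le2^{-j-1}$ and
$$\sqrt{f_{j+1}}\le\sqrt{f_j}+C\sqrt{L/(j+1)} .$$
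Hence $f_j\lesssim\mu+Lj$. Summing this tail bound gives $\Lambda(c/L)\le3\mu$. By maximality, $t\ge\min(1/2,c/L)$, so $t$ is bounded below by an absolute constant $t_0$. Thus
\begin{equation}\label{eq:mgf}
\E(1+t_0)^F\le e^{3\mu}.
\end{equation}
Now repeat the halving with $t=t_0$, starting from a median and moving in either direction. After $j$ halvings we have moved $O(\sqrt{\mu j}+j)$. This is the stated bound about the median, and it implies the bound about the mean.
\end{proof}

A single halving, with $t=t_0$, gives the estimate that we will use against plateaus.

\begin{corollary}\label{cor:plateau}
If $0<T(f)\le1/4$, then
$$T(f)\lesssim\sqrt{1+(\mu+f)/D(f)}\;\max_{g\ge f}p(g).$$
The same holds for the lower tail, with the maximum over $g\le f$.
\end{corollary}

\section{Smoothing at a single vertex}\label{sec:local}

A \emph{Bernoulli law} is the law of a constant plus twice a sum of independent Bernoulli variables. A law on the levels is of this kind exactly when all zeros of its generating polynomial have real part $0$. A Bernoulli law $q$ of variance $v$ is log-concave, and its characteristic function satisfies
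\begin{equation}\label{eq:fourier}
|\hat q(\theta)|\le e^{-cv\theta^2}\qquad(|\theta|\le\pi/2).
\end{equation}
Call $q$ \emph{$B$-steep} at $f$ if $\max(q(f-2),q(f+2))>Bq(f)$.

\begin{lemma}\label{lem:bern}
For each $B\ge3$ there are $c_B,C_B>0$ with the following property. Let $q$ be a Bernoulli law of variance at least $v\ge C_B$, with $q(f)>0$.

\textup{(a)} If $q$ is not $B$-steep at $f$, then $q(f\pm2)\ge q(f)/(B+1)$. Moreover, for even $a,b\in(0,c_Bv]$,
\begin{equation}\label{eq:three}
q(f)\le e^{C_Bab/v}\,q(f-a)^{b/(a+b)}\,q(f+b)^{a/(a+b)}.
\end{equation}

\textup{(b)} If $q$ is $B$-steep at $f$, then $q(f)\le(2/B)^j\max(q(f-2j),q(f+2j))$ for $1\le j\le c_Bv$.
\end{lemma}

\begin{proof}
Suppose the variance is exactly $v$. By \eqref{eq:fourier} the second differences of $q$ are $O(v^{-3/2})$, while Chebyshev's inequality gives $\max q\ge cv^{-1/2}$. The ratios $r(g)=q(g+2)/q(g)$ are non-increasing.

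Suppose $r(g)\le y\le r(g-2)$ for some $y\in[1/4B,4B]$. Multiplying $q(h)$ by $y^{-h/2}$ and normalising gives a Bernoulli law with mode $g$ and variance at least $v/4B$. Hence $r(g-2)\le(1+C_B/v)r(g)$. So while the ratios pass through $[1/4B,4B]$, they change by a factor of at most $1+C_B/v$ at each step. Both statements follow.
\end{proof}

By H\"older's inequality, \eqref{eq:three} also holds for any nonnegative combination of laws satisfying (a).

We use two results on a uniformly random $s$-cycle $\pi$ and a fixed $\sigma\in S_s$.
\begin{itemize}
\item The number of cycles of $\pi\sigma$ has a Bernoulli law (Stanley \cite[Corollary 3.3]{Stanley}).
\item If $\sigma$ is uniform in a conjugacy class with $\ell$ fixed points, then $\pi\sigma$ is within total variation distance $\max(2,\ell+1)/(2\sqrt{s-1})$ of the uniform law on the permutations of its parity (Campion Loth \cite{CL}). We only apply this to the cycle type, whose law is the same for a fixed $\sigma$ in the class.
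\end{itemize}
Deleting the fixed points of $\sigma$ from $\pi$ does not change the number of cycles of $\pi\sigma$. So, given all rotations except $\pi_v$, the law of $F$ is a Bernoulli law. If $\sigma_v$ moves at least $s$ darts, then the largest atom of this law tends to $0$ as $s\to\infty$. Its variance is therefore at least some $v(s)$ with $v(s)\to\infty$.

It remains to show, level by level, that $\sigma_v$ usually moves many darts. Write $p^+(f)=p(f-2)+p(f)+p(f+2)$.

\begin{lemma}\label{lem:local}
Fix $\eta>0$ and $s$. Let $v$ be the vertex of a uniformly random dart. If $\delta$ is large enough, then at every level
$$\P[F=f,\ \sigma_v\text{ moves fewer than $s$ darts}]\le\eta\, p^+(f).$$
\end{lemma}

\begin{proof}
Fix a small $\epsilon$. A face is \emph{small} at a vertex $w$ if it has fewer than $\epsilon\deg w$ corners there. Let $\phi_w$ be the proportion of corners at $w$ that lie in faces small at $w$. Let $\phi$ be the average of $\phi_w$, weighted by degree.

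Choose three distinct corners at $w$ at random, and exchange two of the three intervals that they bound. This is a measure-preserving involution. With probability at least $\phi_w^3-3\epsilon$ the corners lie in three different small faces, which then merge. Along the merged face, another chosen corner follows the first within $\epsilon\deg w$ visits to $w$. In any fixed embedding this last event has probability at most $3\epsilon$. Hence $\E[\phi_w^3\one_{F=f}]\le3\epsilon p^+(f)$, and H\"older's inequality gives
$$\E[\phi\one_{F=f}]\le(3\epsilon)^{1/3}p^+(f).$$

Let $x$ be the random dart and $u$ the vertex of $\bar x$. Call $v$ \emph{bad} if $\sigma_v$ moves fewer than $s$ darts. At a bad vertex at least half of the returns are reflecting, so it suffices to consider $x$ with a reflecting return. Both sides of its edge then lie in one face. Call the part of that face outside the return the \emph{outer arc}. There are three cases.

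Case 1: The face is small at $u$ or at $v$. Such darts make up a proportion at most $2\phi$.

Case 2: The face is small at neither, and the outer arc has fewer than $\epsilon^2\deg u$ corners at $u$. Fix a base point on each face. If the base point lies on the return, then $x$ is determined by $v$ and the face. Otherwise $\bar x$ is determined by $u$, the face, and the number of visits to $u$ between the base point and $x$. At most $1/\epsilon$ faces are not small at a given vertex. So these darts make up a proportion at most $\epsilon+2/(\epsilon\delta)$.

Case 3: The outer arc has at least $\epsilon^2\deg u$ corners at $u$. Condition on everything except the position of $\bar x$ at $u$. Every position that makes the return reflecting gives the same level $f$. Moving $\bar x$ into a corner of the outer arc gives level $f+2$ and $\sigma_v(x)\ne x$, and changes at most three values of $\sigma_v$. Therefore
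$$\P[F=f,\ v\text{ bad, Case 3}]\le\epsilon^{-2}\,\frac{s+3}{\delta}\,p(f+2).$$

Choose $\epsilon$ small and then $\delta$ large.
\end{proof}

Summing over $f$ shows that $\tau\to\infty$ as $\delta\to\infty$. By Theorem~\ref{thm:conc}, also $\mu\to\infty$. From now on we may therefore assume that $\mu$ exceeds any given constant.

\section{Reduction to a switch system}\label{sec:reduce}

A \emph{switch system} consists of $N$ switches, each with two entrances and two exits, and \emph{links} matching all the exits to all the entrances. Each switch has two states, \emph{open} and \emph{closed}, which are the two ways of pairing its entrances with its exits. A state $b\in\{0,1\}^N$, where $1$ means closed, divides the links into $\cyc(b)$ circuits. Put
$$\Phi(b)=|b|+\cyc(b).$$
Closing a switch increases $\Phi$ by $2$ if its two passages were on the same circuit. Otherwise it leaves $\Phi$ unchanged.

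\begin{proposition}\label{prop:reduce}
If $\delta$ is large enough, then part of the random embedding can be exposed, using extra randomness, with the following outcome. What remains is the uniformly random state $b$ of a switch system, and $F=F_0+\Phi(b)$ with $F_0$ known. With probability at least $1-e^{-c\mu}$,
$$N\le C\mu\qquad\text{and}\qquad\Phi(b)-\Phi(0)\ge c\mu .$$
\end{proposition}

Let $k$ be a large absolute constant. Split the darts at each vertex at random into groups of prescribed sizes between $k$ and $2k$. Make each group a vertex, and join these vertices by a path. Contracting the paths turns a random embedding of the new graph into a random embedding of the old one, with the same number of faces. By Theorem~\ref{thm:conc}, applied to both graphs, the mean for the new graph lies in $[\mu/2,2\mu]$ with probability at least $1-e^{-c\mu}$.

\emph{So for the rest of this section all degrees lie in $[k,3k]$.} A \emph{likely} event is one of probability at least $1-e^{-c_k\mu}$, where $c_k>0$ may depend on $k$. The constants $c,C$ do not depend on $k$.

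Process the vertices in a uniformly random order. \emph{Freeze} $v$ if it has a proper return all of whose interior vertices are already exposed. Otherwise expose $\pi_v$. Let $X$ be the set of frozen vertices. Given what has been exposed, the rotations on $X$ are independent and uniform. For each $v\in X$ fix one return $\gamma_v$ that caused it to freeze, running from $a_v$ to $b_v\ne a_v$.

\begin{lemma}\label{lem:size}
It is likely that $\mu/\sqrt k\le|X|\le Ck\mu$.
\end{lemma}

\begin{proof}
Each $\gamma_v$ closes up into a face independently with probability at least $1/3k$. As $F\le2\mu$ is likely, the upper bound follows.

If a face avoids $X$, then its last vertex $v$ in the order has only reflecting returns on it. This forces $\sigma_v=\mathrm{id}$. Suppose that a given face has $i$ vertices with $\sigma_v=\mathrm{id}$ and $j$ other vertices, and fix a point inside one of its edge traversals. If an edge joins two vertices of the first kind, then the two returns along it cover the face, so one of them contains the point. Each vertex has only one such return, so there are at most $i$ such edges. Counting darts gives $(k-2)i\le3kj$, so $j\ge(i+j)/5$.

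Thus, given the embedding, each face meets $X$ because of an event of probability at least $1/5$. Generate the order from independent clocks. Each clock affects at most $3k$ of these events. By the Chernoff bound for read-$k$ families \cite{GLSS}, it is likely that at least $F/6\ge\mu/12$ faces meet $X$.

On the other hand, given the other rotations, the mean number of faces through one vertex is $O(\log k)$. Indeed, when $r\ge2$ blocks remain, the next corner closes a face with probability at most $1/(r-1)$. If $|X|<\mu/\sqrt k$, then McDiarmid's inequality \cite{McD} bounds the conditional probability that $\mu/12$ faces meet $X$ by $e^{-c_k\mu}$.
\end{proof}

Call $v\in X$ \emph{flat} if the $X$-strands from at least $9/10$ of its darts are reflecting. Reflecting strands can make $F$ insensitive to the rotation at $v$, as bridges do. The next lemma is the main use of large degrees in this section.

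\begin{lemma}\label{lem:flat}
It is likely that at most $\mu/(2\sqrt k)$ vertices are flat.
\end{lemma}

\begin{proof}
We choose constants $1\gg\epsilon\gg\theta\gg1/k$, in this order. Generate each rotation by placing the darts at independent uniform points of a circle of length $1$, so that every corner has a length. For a dart $x$, let $u_x$ be the vertex of $\bar x$. A strand \emph{owns} a vertex if it contains at least a proportion $1-2\epsilon$ of its corners. Any vertex is called \emph{reflective} if at least $9/10$ of its returns are reflecting.

Suppose there are more than $\mu/(2\sqrt k)$ flat vertices and that $F\le2\mu$. We extract a forest from the embedding and then apply a union bound.

\emph{Step 1: growing trees.} Let $W$ be the set of flat vertices, each the root of its own tree. Let $\mathcal M$ be the set of their darts with reflecting $X$-strands. Suppose the strand from some $x\in\mathcal M$ owns $u_x$, and $u_x$ is reflective. Then add $u_x$ to $W$, and to the tree of $x$ along the edge of $x$. Remove from $\mathcal M$ the at most $1+6\epsilon k$ darts whose strands visit $u_x$. Add to $\mathcal M$ the darts at $u_x$ whose returns are reflecting and lie within the strand from $x$. There are at least $(9/10-2\epsilon)k-1$ of these.

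When this process stops, $|\mathcal M|\ge k|W|/2$. Every $x\in\mathcal M$ has a reflecting $W$-strand, and if this strand owns $u_x$ then $u_x$ is not reflective.

The \emph{lead} of a root $v$ is the initial part of $\gamma_v$ up to its first entrance into the tree of $v$. No lead traverses a tree edge or the edge of a dart in $\mathcal M$, because both sides of those edges lie on reflecting $X$-strands.

\emph{Step 2: thinning.} Keep each tree, with its lead, independently with probability $\theta$. Let $n$ be the number of kept vertices. A dart at a kept vertex is \emph{used} if a kept lead traverses its edge. A dart $x$ at a kept vertex is \emph{covered} if the kept leads of other trees occupy corners of total length at least $\epsilon/2$ at $u_x$. Let $U$ count the used darts, and let $G$ count the uncovered darts of $\mathcal M$ at kept vertices.

Given that its own tree is kept, a dart is covered with probability at most $2\theta/\epsilon$. It is used by another tree's lead with probability at most $2\theta$. Each lead uses two darts of its own tree. Hence
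$$\E[G-kn/4-U/\sqrt\theta]\ge\theta k|W|/8 .$$
Fix a selection that achieves this bound, and let $W$ now denote the kept vertices. Since $G\le3kn$, we have
\begin{equation}\label{eq:thin}
G\ge kn/4,\qquad U\le3\sqrt\theta\,kn,\qquad kn\ge\theta\sqrt k\,\mu/48 .
\end{equation}
Let $S$ be the set of unused darts $x$ at $W$ with $u_x\notin W$. It contains all the darts counted by $G$.

\emph{Step 3: counting forests.} Fix the order of the vertices. Given a rooted forest and a dart $a_v$ at each root, let $\mathcal E$ be the following event. For each root $v$, the face leaving along $a_v$ next enters the tree of $v$ by a dart other than $a_v$. Before doing so it meets no root, no edge of the forest, and no vertex later than $v$ in the order. We call these walks leads too. Our forest satisfies $\mathcal E$. We claim that
\begin{equation}\label{eq:forests}
\sum\P[\mathcal E]\le e^{3\mu}k^{Cn},
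\end{equation}
where the sum is over forests on $n$ vertices and choices of the darts $a_v$.

When $\mathcal E$ holds, close each lead into a face by continuing it along the tree to the root. At each non-root vertex on the way, move the dart towards the parent to just after the dart of arrival. At the root, move the dart of arrival to just before $a_v$. No other lead uses a corner altered by these moves. If there are $w$ trees, we obtain an embedding with $w$ distinguished faces, and the last vertex of each face lies in the corresponding tree.

Given this embedding and these faces, there are at most $k^{Cn}$ possibilities for the forest, its roots, the darts $a_v$ and the moves. Finally, $\E\binom Fw\le t_0^{-w}e^{3\mu}$ by \eqref{eq:mgf}. This proves \eqref{eq:forests}.

\emph{Step 4: the probability for one forest.} Fix the forest, the darts $a_v$ and the set $S$, with $n$ as in \eqref{eq:thin}. Suppose that $\mathcal E$ holds, that the leads traverse no edge of $S$, and that $F\le2\mu$. Each dart counted by $G$ lies in $S$, has a reflecting $W$-strand, and is of one of three types:
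\begin{enumerate}
\item it is uncovered, and its strand has corners of total length at most $1-\epsilon$ at $u_x$;
\item this length exceeds $1-\epsilon$, but its strand does not own $u_x$;
\item its strand owns $u_x$, and $u_x$ is not reflective.
\end{enumerate}
For each type, we show that the probability of all this together with $kn/12$ darts of that type is at most $e^{-c_\epsilon kn}\P[\mathcal E]$. Here $c_\epsilon>0$ depends only on $\epsilon$.

\emph{Type 1.} Remove the darts $\bar x$ with $x\in S$, and condition on the positions of all other darts. We may assume that the leads are present in this reduced embedding and use no dart of $S$. Condition further on no $\bar x$ falling in a corner of the lead of a tree other than that of $x$. This already implies $\mathcal E$, since a dart falling on its own lead only diverts that lead into its own tree. The positions of the darts $\bar x$ remain independent.

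For a face $\Gamma$ of the reduced embedding that avoids $W$, let $\rho(x,\Gamma)$ be the probability that $\bar x$ falls in it. Put $\rho(\Gamma)=\sum_x\rho(x,\Gamma)$. Let $Z_0$ count those faces that receive no dart. Let $Z_1$ count those that receive exactly one dart $\bar x$, with $\rho(x,\Gamma)\le1-\epsilon/2$. Then $Z_0\le F$, and $Z_1$ is at least the number of darts of type 1. For $L\ge1$,
$$\E Z_1\le\frac2\epsilon\sum_\Gamma\rho(\Gamma)\,\P[\Gamma\text{ receives none}]\le\frac{2L}\epsilon\,\E Z_0+\frac{2e^{-L}}\epsilon|S| .$$
Choose $L=L(\epsilon)$ so that the last term is at most $kn/50$. By \eqref{eq:thin}, the event $Z_1\ge kn/12$, $Z_0\le2\mu$ forces $Z_1-(2L/\epsilon)Z_0$ to exceed its mean by $kn/50$. McDiarmid's inequality gives the bound.

\emph{Type 2.} Condition on the rotations. At each $u_x$ concerned, a specified proportion of at least $2\epsilon$ of the corners must have total length below $\epsilon$. This has probability at most $e^{-c\epsilon k}$. These vertices are distinct, so the events are independent. There are at most $2^{3kn}$ choices for the set of darts, and the bound follows for large $k$.

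\emph{Type 3.} Put $\epsilon'=2^{-60}$. Condition on the leads and on the rotations at $W$. It suffices to show that a fixed set $S'\subseteq S$ consists of darts of type 3 with probability at most $\epsilon'^{|S'|}$.

We expose the embedding in rounds. After each round, the known corners outside $W$ make up complete $W$-strands and complete faces. Take $x\in S'$ whose strand is not yet known, and put $u=u_x$. The known corners at $u$ are not on this strand, so we may assume that they form a proportion at most $2\epsilon$. Expose all $(W\cup\{u\})$-strands that start or end at a block of $u$, and then the rest of $\pi_u$.

Let $j$ of these strands run from $u$ to $W$. Let $g\ge1$ be the number of darts of $S'$ at which one of the newly exposed strands starts or ends. We claim that the rest of $\pi_u$ is compatible with our event with probability at most $\epsilon'^g$. Multiplying over the rounds then gives the bound.

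Each of the $g$ darts must be joined to itself through $u$. So \eqref{eq:exit} proves the claim if $j\ge C/\epsilon'$. Suppose instead that $j<C/\epsilon'$, and note that $g\le j$ on our event. Discard the blocks whose strand leads back to the same block, and let $B$ blocks remain. If $B<k/20$, then $u$ is reflective and the event fails.

Otherwise, complete the returns between the $B$ blocks to a permutation $\sigma$ that fixes $\bar x$. It has at most $j$ fixed points. Let $\pi$ be the uniform cyclic order of these blocks. If the strand from $x$ owns $u$, then $\pi\sigma$ has a cycle that misses at most $6\epsilon k\le120\epsilon B$ points. By Campion Loth's theorem, this has probability $O(\epsilon)+O((j+1)/\sqrt k)$. This is less than $\epsilon'^{C/\epsilon'}$ when $\epsilon$ is small and $k$ is large, proving the claim.

\emph{Step 5: the union bound.} Given the forest, $S$ is determined by the set of used darts. By \eqref{eq:thin} there are at most $e^{c_\epsilon kn/2}$ choices for this set when $\theta$ is small. Using \eqref{eq:forests}, the total probability is at most
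$$\sum_{n\,:\,kn\ge\theta\sqrt k\mu/48}3e^{3\mu}k^{Cn}e^{-c_\epsilon kn/2}\le e^{-\mu}$$
for large $k$. Since $F\le2\mu$ is likely, the lemma follows.
\end{proof}

We now build the switches. Let $v\in X$ not be flat, and write $a=a_v$, $b=b_v$. Call a dart $x\notin\{a,b\}$ at $v$ \emph{eligible} if its $X$-strand is not reflecting. The vertex $v$ becomes a switch if, for some eligible $x$, its rotation has one of the forms
$$(\dots b\,a\,x\,y\dots)\quad\text{(closed)},\qquad(\dots b\,x\,a\,y\dots)\quad\text{(open)}.$$
Expose everything except the choice between these two forms at each switch.

The entrances of the switch are $a,x$, and its exits are $x,y$. When it is closed, $a$ leads to $x$, $x$ leads to $y$, and $\gamma_v$ is a face. When it is open, $a$ leads to $y$, and $x$ leads round $\gamma_v$ to $x$. So the state is uniform, and $F=F_0+\Phi$. Let $H$ be the value of $\Phi$ minus its value when all switches are open.

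\begin{lemma}\label{lem:gain}
Condition on $X$ and the rotations outside $X$. If at most half of $X$ is flat, then $\E H\ge c_k|X|$.
\end{lemma}

\begin{proof}
Let $\P_t$ be the law obtained by forcing each switch open, independently with probability $t$. Under $\P_t$ the rotations on $X$ are independent, and each has density at most $2$ with respect to the uniform law.

A return at $v$ is \emph{short} if it visits at most $k^3$ other vertices of $X$. A non-flat $v\in X$ is \emph{rich} if it has a short proper return whose pair of end darts is not $\{a,b\}$. Let $R$ be the expected number of rich vertices under $\P_1$.

At a rich vertex, some rotation gives a closed switch whose three corners lie in different faces. If $\sigma_v(b)\ne a$, take $x=\sigma_v^{-1}(a)$. If $\sigma_v(b)=a$, take $x\notin\{a,b\}$ with $z=\sigma_v(x)\ne x$, and place $z$ just before $b$. Opening this switch lowers $F$ by $2$. Also, a short return that is present at $t=1$ is present at time $t$ with probability at least $t^{k^3}$. Integrating the derivative of $\E_tF$ therefore gives
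\begin{equation}\label{eq:rich}
\E H\ge\frac{2R}{(3k)!}\int_0^1t^{k^3}dt .
\end{equation}

Next, let $\rho_v$ count the darts at $v\in X$ whose return is short and reflecting but whose $X$-strand is not reflecting. We claim that
\begin{equation}\label{eq:rho}
\E_1\sum_v\rho_v\lesssim|X|\log k .
\end{equation}
Give the vertices of $X$ independent uniform labels $z_y\in[0,1]$, and expose them in decreasing order of label. Consider the strands of the set of unexposed vertices. By \eqref{eq:exit} with $g=1$, exposing $y$ creates at most $4$ new reflecting strands in expectation. Give each of them weight $z_y^{-1}$ if $z_y\ge1/(2k^3)$, and weight $0$ otherwise. The expected total weight is $O(|X|\log k)$.

A return counted by $\rho_v$ is created in this way when $z_v$ is below the least label $z$ of the other vertices of $X$ on it. Its expected weight is therefore $\P[z\ge1/(2k^3)]\ge1/2$. This proves \eqref{eq:rho}.

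Finally, $H$ is at least the number of closed switches minus $\cyc(0)$. The expected number of closed switches is at least $c|X|/k$. To bound $\cyc(0)$, work under $\P_1$. At most $3|X|/k^2$ faces visit more than $k^3$ vertices of $X$. Any other circuit through a switch $v$ uses only short returns at $v$. Suppose $v$ is not rich.
\begin{itemize}
\item If the circuit leaves along $x$, then $x$ is counted by $\rho_v$.
\item If it leaves along $y$, then every dart from $y$ up to the predecessor of $b$ has a short reflecting return. Since $v$ is not flat, $\rho_v\ge k/10-3$.
\end{itemize}
Given the other rotations, each of these has probability $O(\rho_v/k^2)$. By \eqref{eq:rho},
$$\E H\ge c|X|/k-C|X|(\log k)/k^2-2R .$$
For large $k$, this and \eqref{eq:rich} prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
By Lemmas~\ref{lem:size} and~\ref{lem:flat}, it is likely that $\mu/\sqrt k\le|X|\le Ck\mu$ and that at most half of $X$ is flat. Changing one rotation on $X$ changes $H$ by at most $6k$. By Lemma~\ref{lem:gain} and McDiarmid's inequality, it is likely that $H\ge c_k\mu$. Also $N\le|X|$. Now fix $k$.
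\end{proof}

\section{Smoothing by Euler tours}\label{sec:smooth}

Put
$$\tilde p(f)=\max_{j\in\mathbb Z}10^{-|j|}p(f+2j),$$
and note that $\sum_f\tilde p(f)\le2$. This section proves the following.

\begin{proposition}\label{prop:smooth}
There is an absolute constant $K_0$ such that the following holds when $\delta$ is large enough. For each integer $K$ with $K_0\le K\le\mu^{1/30}$, we can write $p=q_K+r+r'$, where:
\begin{itemize}
\item $q_K$ is a nonnegative combination of Bernoulli laws of variance at least $c\mu/K^{13}$;
\item $0\le r(f)\le e^{-K}\tilde p(f)$ at every level;
\item $r'\ge0$ has total mass at most $e^{-c\mu}$.
\end{itemize}
\end{proposition}

A switch is \emph{internal} to a circuit if both of its passages lie on that circuit. We use the following result of Cohn and Lempel \cite{CohnLempel} and Bouchet \cite{Bouchet}. The internal switches of a circuit index a skew-symmetric matrix $A$ with entries $0,\pm1$. Its nonzero entries are at the pairs whose passages alternate around the circuit. All its principal minors are $0$ or $1$. Flipping a set $S$ of these switches produces $1+|S|-\rank A[S]$ circuits. For several circuits we take the direct sum of their matrices.

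The real-rootedness in the next lemma is a case of the stability of quasi-tree polynomials \cite{MMN,DK}. We include its short proof.

\begin{lemma}\label{lem:tours}
Take a collection of circuits and a set of at most $N$ internal switches, called free. Choose $b$ uniformly among the states of the free switches that keep each circuit in one piece. Then $|b|$ has a Bernoulli law. If, in one such state, $A$ has rank at least $r$ on the open free switches or on the closed free switches, then its variance is at least $cr^3/N^2$.
\end{lemma}

\begin{proof}
Restrict $A$ to the free switches. Up to a power of $z$, the generating polynomial of $|b|$ is $\det(I+YA)$. Here $Y$ is diagonal, with entry $z$ at open switches and $1/z$ at closed ones. If $\operatorname{Re}z>0$, then $Y^{-1}+A$ has positive definite Hermitian part, so the determinant is nonzero. As the parity of $|b|$ is fixed, all zeros have real part $0$.

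The polynomial is thus a monomial times $\prod_{i=1}^n(1+y_iz^2)$, with $y_1\ge\dots\ge y_n>0$. Flipping a nonsingular set of open switches, or of closed switches, shows that $n\ge r/2$.

Let $I$ be the set of closed free switches in any allowed state, and let $A$ be the matrix of that state. If $A[S]$ is nonsingular, then $|S\cap I|\le\rank A[I]+|S\setminus I|$. So the minimum of $|b|$ is reached by opening $\rank A[I]$ switches. Hence a state exceeding the minimum by $2j$ is within $2j$ flips of a minimal state. Comparing coefficients gives $y_j^j\le\binom N{2j}$, so $y_j\le(eN/2j)^2$.

The same argument at the maximum bounds $1/y_{n+1-j}$. So at least half of the $y_i$ lie between $(cn/N)^2$ and its reciprocal, which gives the variance bound.
\end{proof}

Write $b^v$ for $b$ with the switch $v$ flipped, and put $\eta=1/400$.

\begin{lemma}\label{lem:switching}
Let $\mathcal X(b)$ and $\mathcal Y(b)$ be sets of switches such that $v\in\mathcal X(b)$ implies $v\in\mathcal Y(b^v)$. Suppose one flip changes their sizes by at most $\Delta$, and that $K\Delta\le\eta x$. Then
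$$\#\{b:\Phi(b)=f,\ |\mathcal X(b)|\ge x,\ |\mathcal Y(b)|\le\eta x\}\le100^{-K}\,\#\{b:|\Phi(b)-f|\le2K\}.$$
\end{lemma}

\begin{proof}
From a state on the left, make $K$ successive flips, each in the current set $\mathcal X$. There are at least $(x/2)^K$ ways to do so. Each final state is reached in at most $(2\eta x)^K$ ways.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Apply Proposition~\ref{prop:reduce}. Outside a set of total mass $e^{-c\mu}$, which we charge to $r'$, we have $c\mu\le N\le C\mu$ and $\Phi(b)-\Phi(0)\ge\alpha N$, for an absolute constant $\alpha>0$. Let $\beta$ be a small constant and $C_0$ a large one, and set
$$M=\lceil C_0K\rceil,\quad \ell=\lfloor\beta N/M\rfloor,\quad m=\lfloor N/M^3\rfloor,\quad L=\lceil20N/m\rceil,\quad t=\lfloor N/M^7\rfloor .$$
The two \emph{return paths} of a switch run from its exits until they first come back to it. A switch is \emph{active} if it has a return path of at most $L$ links that forms a circuit by itself when the switch is closed. This does not depend on the switch's own state.

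\emph{Step 1: the decomposition.} Choose $t$ independent uniform switches, called \emph{probes}. From each of their exits, follow at most $L$ links, stopping at any probe, and expose the other switches met. A probe \emph{succeeds} if this shows it to be active. Closing a successful probe adds $2$ to $\Phi$, whatever the states of the other probes. If at least $c_1N/M^{13}$ distinct probes succeed, where $c_1$ is a small constant, expose all other switches. The conditional law of $F$ is then a Bernoulli law with the required variance.

Otherwise, expose the probes too. Choose $M$ independent uniform switches, called \emph{marks}, and expose them. They cut some of the circuits into \emph{paths}. Each mark selects at random one of the two sides of each of its two passages, and so selects two paths, possibly equal. It also tosses a fair coin, and on heads it \emph{claims} these paths. The claim is \emph{granted} if neither path has an end at another mark that tossed heads.

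The \emph{pieces} are the granted claims, the remaining paths, and the circuits without marks. Join the one or two paths of each piece into a single circuit using imaginary links. Condition on the set of links in each piece and on the way in which the paths pair up their ends.

The states consistent with this information are those in which every piece is still a single circuit. Indeed, if the two paths of a piece exchanged their ends, that piece would split in two. The free switches are the unexposed switches internal to a piece. As $\cyc(b)$ is constant on these states, Lemma~\ref{lem:tours} shows that $F$ has a Bernoulli law.

Only $O(Lt+M)=O(N/M^4)$ switches were exposed, and deleting one index lowers a rank by at most $2$. So it is enough that the switches internal to pieces have rank at least $m/10$ on their open members or on their closed members. The variance is then at least $cN/M^9$.

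It remains to prove that, for all but some \emph{exceptional} states $b$, one of these two outcomes has probability at least $1-e^{-K}/2$. The exceptional states will come from two uses of Lemma~\ref{lem:switching}. Their mass at level $f$ is therefore at most
$$2\cdot100^{-K}(2K+1)10^K\,\tilde p(f)\le e^{-K}\tilde p(f)/2,$$
as required.

\emph{Step 2: many useful switches.} A switch is \emph{pivotal} if closing it increases $\Phi$. It is \emph{big} if both of its return paths have more than $\ell$ links. Let $\mathcal X$ and $\mathcal Y$ be the closed and the open switches, respectively, that are pivotal or big. A return path of at most $\ell$ links decides whether its switch is pivotal. Hence a flip changes $|\mathcal X|$ and $|\mathcal Y|$ by at most $2\ell+1$. For small $\beta$, Lemma~\ref{lem:switching} applies with $x=\alpha N/4$. Declare the states that it counts exceptional.

Let $Z$ be the set of closed switches outside $\mathcal X$. These are internal to circuits of $b$ and are not big. Opening them lowers $\Phi$ by $\rank A[Z]$, so
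$$\alpha N\le\rank A[Z]+2|\mathcal X| .$$
Put $\alpha'=\eta\alpha/8$. For a state that is not exceptional, one of the following holds:
\begin{enumerate}
\item[(A)] $\rank A[Z]\ge\alpha N/2$;
\item[(B)] at least $\alpha'N$ switches are open, internal to a circuit, and not big;
\item[(C)] at least $\alpha'N$ switches are open and big.
\end{enumerate}
An internal switch with a return path of at most $\ell$ links stays internal to a piece unless a mark lies on that path. At most $M(2\ell+1)\le3\beta N$ such switches are lost, and the alternation between the others is unchanged. So in case (A) we are done. In case (B), at least $m$ open switches are internal to pieces.

\emph{Step 3: the marks in case (C).} Divide the circuits with more than $\ell$ links into $O(M/\beta)$ arcs, each of between $\ell/4$ and $\ell/2$ passages. Each big switch joins two different arcs. At least half of the open big switches lie in pairs of arcs that are joined by at least $c\beta^2N/M^2$ such switches.

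Suppose a mark falls on one of these. With probability at least $1/4$ it selects sides of the two arcs that are joined by at least $m$ of the other open switches. Call the mark \emph{good} if this happens, no other mark lies in the two arcs, and its claim is granted. Each mark is good with probability at least a constant.

Changing the position and choices of one mark changes the number of good marks by $O(1)$, because an arc contains at most one good mark. By McDiarmid's inequality, there is a good mark with probability at least $1-e^{-cM}\ge1-e^{-K}/2$. Then again at least $m$ open switches are internal to pieces.

\emph{Step 4: low rank gives active switches.} Let $O$ be a set of $m$ open switches internal to pieces, and suppose $\rank A[O]<m/10$. Closing all of $O$ produces at least $9m/10$ circuits through $O$, and these share $2m$ passages of $O$. So at least $7m/20$ of them contain only one or two such passages. Discard the at most $2M$ that contain an imaginary link, and the at most $m/10$ that have more than $L$ links. At least $m/5$ remain.

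If one of these passes only through $v\in O$, then $v$ is active in $b$. If it passes through $u,v\in O$, then $u\ne v$, since closing a single internal switch separates its passages. In this case $v$ is active in $b^u$, by a return path through $u$.

Let $\mathcal Y'(b)$ consist of the active switches and the switches on the paths that make them active. Let $\mathcal X'(b)=\{u:u\in\mathcal Y'(b^u)\}$. We have shown that $|\mathcal X'(b)|\ge m/10$. Membership of $u$ in either set depends only on the switches within $L$ links of $u$. So Lemma~\ref{lem:switching} applies with $\Delta=O(L)$ and $x=m/10$. Declare the states that it counts exceptional.

For any other state, $|\mathcal Y'(b)|\ge\eta m/10$, so at least $cN/M^6$ switches are active. An active probe succeeds unless another probe lies on its path, and $Lt\ll N$. So the expected number of distinct successful probes is at least $cN/M^{13}$. Moving one probe changes this number by $O(1)$. By McDiarmid's inequality, at least $c_1N/M^{13}$ probes succeed, except with probability $\exp(-cN/M^{19})\le e^{-K}/2$.

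The choice of marks in Steps 2--4 can be made in advance, independently of the probes. Thus either $b$ has many active switches and the probes succeed, or it does not and the marks give the required rank.
\end{proof}

Taking $K=K_0$ shows that $\tau^2\ge c\mu$ when $\delta$ is large.

\section{Asymptotic normality and unimodality}\label{sec:final}

We first prove a central limit theorem, and then use Proposition~\ref{prop:smooth} to make it local.

\begin{lemma}\label{lem:clt}
If $\mu\to\infty$ and $\tau^2\ge c\mu$, then $(F-\mu)/\tau$ converges in law to a standard normal variable.
\end{lemma}

\begin{proof}
Use the model of Section~\ref{sec:conc}, with a long enough sequence of transpositions. Write $X\prec a$ if $\|X\|_r\le a\mu^{o(1)}$ for every fixed $r$. This relation is preserved by products, and by maxima of polynomially many terms that satisfy it uniformly.

Suppose a field $\xi$ has $\sum_i\xi_i^2\prec v$. Apply Lemma~\ref{lem:basic}(a) with $t=t_0/2\mu$, for which $\Lambda(t)\le3$. Use $\lambda=\pm\sqrt{r/v}$ for the sets of size $r-1$, and sum over $r$ with weights $2^{-r}$. This gives
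$$\max_{\mathcal S}\frac{|S(\mathcal S)|}{\sqrt{|\mathcal S|+1}}\prec\sqrt v .$$
Put $h_\xi(\Gamma)=\sum_{i\in I(\Gamma)}\xi_i$. Apply Lemma~\ref{lem:basic}(b) to the $r$ faces with the largest values of $\pm h_\xi$, and to the set of all faces. For bounded $\psi$ we obtain
\begin{equation}\label{eq:hbound}
\sum_\Gamma h_\xi(\Gamma)^2\prec v,\qquad\sum_i\xi_i\psi(n_i)\prec\sqrt{v\mu}.
\end{equation}
The second bound also holds for the maximum over at most $e^{\mu}$ fields with the same value of $\sum_i\xi_i^2$. To see this, use $t=t_0$ and $\lambda=\pm\sqrt{\mu/v}$, and sum over the fields.

Now let $Y_i=\E[F\mid\varepsilon_1,\dots,\varepsilon_i]$, $\xi_i=Y_i-Y_{i-1}$ and $V=\sum_i\xi_i^2$. Then $|\xi_i|\le1$ and $\E V=\tau^2$. Theorem~\ref{thm:conc} and Burkholder's inequality give $V\prec\mu$. By the martingale central limit theorem \cite{HH}, it suffices to show that $\E|V-\operatorname{med}V|=o(\mu)$.

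Choose $G$ with $|G|\le1$, $\E G=0$ and $\E[GV]=\E|V-\operatorname{med}V|$. Let $\zeta_i$ be its martingale differences, so that $\sum_i\zeta_i^2\prec1$. With $B_i=F-Y_i$ we have $\E[GV]=\sum_i\E[\zeta_iB_i^2]$. Since $B_i-(n_i-\xi_i)$ does not depend on $\varepsilon_i$,
$$\E[\zeta_iB_i^2]=\E\big[\zeta_i\big(2B_i(n_i-\xi_i)-(n_i-\xi_i)^2\big)\big].$$
Here $\E[\zeta_i\xi_iB_i]=\E[\zeta_i\xi_i^2]=0$. Also $\sum_i|\zeta_i\xi_i|\prec\sqrt\mu$, and $\sum_i\zeta_in_i^2\prec\sqrt\mu$ by \eqref{eq:hbound}. Therefore
$$\E[GV]=2\sum_i\E[\zeta_in_iB_i]+O(\mu^{1/2+o(1)}).$$

Divide the indices into $J=\lceil\mu^{0.2}\rceil$ blocks $(\nu_{j-1},\nu_j]$. For $j<J$, let $\nu_j$ be the first time that the partial sum of the $\xi_i^2$ reaches $j\mu^{0.9}$, or the last index if it never does. The last block takes what remains. Each block has quadratic variation $\prec\mu^{0.9}$. Hence the largest oscillation of $Y$ within a block is $\prec\mu^{0.45}$.

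Let $N_j$ be the sum of $\zeta_in_i$ over block $j$. For $i$ in this block, write
$$B_i=(F-Y_{\nu_j})+(Y_{\nu_j}-Y_{\nu_{j-1}})-(Y_{i-1}-Y_{\nu_{j-1}})-\xi_i .$$
We estimate the contributions of the four terms.
\begin{itemize}
\item The last term contributes $\prec\sqrt\mu$.
\item The third contributes $\prec\mu^{0.95}$, by \eqref{eq:hbound} for the field $\zeta_i(Y_{i-1}-Y_{\nu_{j-1}})$.
\item For the second, apply \eqref{eq:hbound} to the $2^J$ fields obtained by changing the sign of $\zeta$ on whole blocks. This gives $\sum_j|N_j|\prec\sqrt\mu$, so the contribution is $\prec\mu^{0.95}$.
\item For the first, let $\zeta'$ be $\zeta$ restricted to block $j$, and let $\xi'$ be $\xi$ restricted to the later blocks. Then $N_j=\sum_\Gamma h_{\zeta'}(\Gamma)$. Given that $\Gamma$ occurs, the terms of $\xi'$ outside $I(\Gamma)$ are martingale differences after time $\nu_j$. So
$$\E[N_j(F-Y_{\nu_j})]=\E\sum_\Gamma h_{\zeta'}(\Gamma)h_{\xi'}(\Gamma)=O(\mu^{1/2+o(1)})$$
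by \eqref{eq:hbound}. The sum over $j$ is $O(\mu^{0.7+o(1)})$.
\end{itemize}
Thus $\E[GV]=o(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
We have already shown that $\mu\to\infty$ and $c\mu\le\tau^2\le C\mu$. Proposition~\ref{prop:smooth} and \eqref{eq:fourier} give, for $|\theta|\le\pi/2$,
$$|\hat p(\theta)|\le2e^{-K}+e^{-c\mu}+\exp(-c\theta^2\mu/K^{13}).$$
Taking $K$ close to $|\theta\tau|^{1/20}$ yields $|\hat p(\theta)|\le C\exp(-c|\theta\tau|^{1/20})$.

Now apply Fourier inversion, Lemma~\ref{lem:clt} and dominated convergence. The function $p$ and its first two differences, suitably scaled, converge uniformly to the Gaussian density and its first two derivatives. The Gaussian density has $(\log\varphi)''=-1$, so both assertions follow.
\end{proof}

Before the final proof, we remove the maximum in the definition of $\tilde p$.

\begin{lemma}\label{lem:ratio}
There is an absolute constant $c_2>0$ such that, for large $\delta$, we have $\tilde p(f)=p(f)$ whenever $\tilde p(f)\ge e^{-c_2\mu}$.
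\end{lemma}

\begin{proof}
Suppose $\tilde p(f)>p(f)$, and let the maximum be attained at the level $g\ne f$. Then $\tilde p(g)=p(g)$. The neighbouring level $g'$ on the side of $f$ satisfies $p(g')\le p(g)/10$.

Use Proposition~\ref{prop:smooth} with $K=K_0$, and Lemma~\ref{lem:bern} with $B=3$. A component $q$ that is steep at $g$ has $q(g)\le e^{-c\mu}$. Every other component has $q(g)\le4q(g')$. Hence
$$p(g)\le\tfrac4{10}p(g)+e^{-K_0}p(g)+2e^{-c\mu},$$
and so $\tilde p(f)\le p(g)\le4e^{-c\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that, for a large constant $A$ and large $\delta$, the sequence $p$ is non-increasing above $\mu+A\tau$ and non-decreasing below $\mu-A\tau$. By Theorem~\ref{thm:llt} it is positive and log-concave on $|f-\mu|\le(A+1)\tau$, so it is then unimodal. We treat the upper tail. The argument for the lower tail is the same, with the directions reversed.

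Suppose $p$ increases somewhere above $\mu+A\tau$. Let $f$ maximise $p$ among the levels after that increase. Then
\begin{equation}\label{eq:bump}
p(g)\le p(f)\qquad\text{for all levels }g\ge f-2 .
\end{equation}
By Theorem~\ref{thm:conc}, $D(f)\ge cA^2$, and $D(f)\ge cf$ if $f\ge4\mu$. Put $c_3=c_2/4$.

\emph{Case 1: $p(f)\le e^{-c_3\mu}$.} If $f\le4\mu$, then Corollary~\ref{cor:plateau} gives $T(f)\lesssim\sqrt\mu\,e^{-c_3\mu}$. So in all cases $D(f)\ge c(\mu+f)$. Applying the corollary again gives
$$T(f)\le C_1p(f)$$
for an absolute constant $C_1$.

Put $J=\lceil8C_1\rceil$ and $\eta=1/(20J)$. Decompose $p$ into Bernoulli laws by exposing all rotations except the one at the vertex of a random dart. Choose $s$ so that $v(s)$ is large in terms of $J$. By Lemma~\ref{lem:local} and \eqref{eq:bump}, the components of variance below $v(s)$ contribute at most $3\eta p(f)$ to $p(f)$. Those that are $(1/\eta)$-steep at $f$ contribute at most $2\eta p(f)$.

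Apply \eqref{eq:three} to the sum of the other components, with $a=2$ and $b=2j$. Since $p(f-2)\le p(f)$, we obtain
$$p(f+2j)\ge\tfrac12(1-5\eta)^{j+1}p(f)\ge p(f)/4\qquad(1\le j\le J).$$
Thus $T(f)\ge Jp(f)/4>C_1p(f)$, a contradiction.

\emph{Case 2: $p(f)>e^{-c_3\mu}$.} Now $f\lesssim\mu$, and Corollary~\ref{cor:plateau} gives
\begin{equation}\label{eq:upper}
T(f)\lesssim(1+\tau/A)\,p(f).
\end{equation}
By Lemma~\ref{lem:ratio}, $\tilde p(g)=p(g)\ge e^{-2c_3\mu}$ at every level $g$ with $|g-f|\le3\tau+2$. In particular, $p(f-2)\ge p(f)/10$.

Fix such a level $g$ and a number $u\in[2,\tau]$. Apply Proposition~\ref{prop:smooth} with $K=K_0+\lceil2\log(\tau/u)\rceil$. By Lemma~\ref{lem:bern}(b), the components that are $60$-steep at $g$ contribute at most $2\cdot30^{-K}10^Kp(g)$ to $p(g)$. So the other components carry all but a proportion $4e^{-K}$ of $p(g)$. Applying \eqref{eq:three} to their sum gives, for even $a,b\in[u,2u]$,
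\begin{equation}\label{eq:semi}
\log p(g)\le\frac{b\log p(g-a)+a\log p(g+b)}{a+b}+C(u/\tau)^{3/2}.
\end{equation}
Here we used that both $e^{-K}$ and $K^{13}u^2/\mu$ are $O((u/\tau)^{3/2})$.

Let $h(x)=\log p(f-2+x)-\log p(f-2)$. Then $h(2)\ge0$. Taking $g=f-2+u$ and $a=u$ in \eqref{eq:semi} gives
$$\frac{h(u+b)}{u+b}\ge\frac{h(u)}u-Cu^{1/2}\tau^{-3/2}.$$
With $b=u$, induction gives $h(u)/u\ge-Cu^{1/2}\tau^{-3/2}$ for every power of two $u\in[2,\tau]$. Take the largest such $u$, and let $b$ range over the even numbers in $[u,2u]$. We find that $p(g)\ge cp(f)$ at no fewer than $c\tau$ levels $g\ge f$.

Hence $T(f)\ge c\tau p(f)$, with $c$ independent of $A$. This contradicts \eqref{eq:upper} when $A$ and $\tau$ are large.
\end{proof}

\begin{remark}
We have not computed $\delta_0$, and the proof gives a very large value. Large degrees are used in Sections~\ref{sec:local} and~\ref{sec:reduce}. The unimodality conjecture remains open for graphs with vertices of small degree, and in particular for cubic graphs.
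\end{remark}

\end{document}
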